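\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\ex}{\operatorname{ex}}
\begin{document}
\title{Triangle-free linear hypergraphs and quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ex_r(n,\{C_2,C_3,K_{s,t}\})$ be the largest size of an $n$-vertex linear $r$-uniform hypergraph with no Berge triangle and no Berge-$K_{s,t}$. Lazebnik and Verstra\"ete determined this number asymptotically for triple systems and $K_{2,2}$. We settle the corresponding problem for $K_{3,3}$ by proving that
\[
 \ex_3(n,\{C_2,C_3,K_{3,3}\})=\left(\frac16+o(1)\right)n^{5/3}.
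\]
Equivalently, there are asymptotically extremal $K_{3,3}$-free graphs in which each edge belongs to exactly one triangle. For every uniformity $r\ge3$ and every $t\ge2r+1$, we show that
\[
 \ex_r(n,\{C_2,C_3,K_{3,t}\})=\Theta(n^{5/3}).
\]
From these constructions we deduce the order of magnitude of the Tur\'an number of Berge-$K_{3,t}$ in all uniformities from $t+3$ to about $t^2/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a multigraph. An $r$-uniform hypergraph, or \emph{$r$-graph}, $\cH$ contains a \emph{Berge-$F$} if there are injections $\phi:V(F)\to V(\cH)$ and $\psi:E(F)\to E(\cH)$ such that $\psi(e)$ contains the images of both ends of $e$, for every $e\in E(F)$. The image of $F$ under $\phi$ is the \emph{core} of the Berge-$F$. For a family $\mathcal F$, we write $\ex_r(n,\mathcal F)$ for the largest size of an $n$-vertex $r$-graph with no Berge-$F$ for any $F\in\mathcal F$, and we drop the subscript when $r=2$. Let $C_2$ be a pair of parallel edges. Having no Berge-$C_2$ is the same as being \emph{linear}, meaning that any two hyperedges share at most one vertex.

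Throughout, $t\ge s\ge2$. The theorem of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} gives $\ex(n,K_{s,t})=O(n^{2-1/s})$, and F\"uredi~\cite{Furedi} proved the more precise estimate
\begin{equation}\label{eq:furedi}
 \ex(n,K_{s,t})\le\left(\frac12(t-s+1)^{1/s}+o(1)\right)n^{2-1/s}.
\end{equation}
This is attained by polarity graphs for $K_{2,2}$. For $K_{3,3}$ it is attained by the graphs of Brown~\cite{Brown} and by the projective norm graphs of Alon, R\'onyai and Szab\'o~\cite{ARS}.

Linear triple systems without Berge triangles correspond to graphs in which each edge lies in exactly one triangle. Ruzsa and Szemer\'edi~\cite{RS} proved that such graphs have $o(n^2)$ edges, a vanishing proportion of the largest possible number. It is natural to ask whether a similar loss occurs among $K_{s,t}$-free graphs. Lazebnik and Verstra\"ete~\cite{LV} showed that for $K_{2,2}$ there is asymptotically no loss at all:
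\begin{equation}\label{eq:LV}
 \ex_3(n,\{C_2,C_3,K_{2,2}\})=\left(\frac16+o(1)\right)n^{3/2}.
\end{equation}
In higher uniformities, the order $n^{3/2}$ is attained for $K_{2,t}$ when $t$ is large in terms of $r$; see Timmons and Verstra\"ete~\cite{TV} and Timmons~\cite{Timmons}. Further results on Berge-$K_{2,t}$ were obtained by Gerbner, Methuku and Vizer~\cite{GMV}. In the other direction, Conlon, Fox, Sudakov and Zhao~\cite{CFSZ} proved that the quantity in \eqref{eq:LV} drops to $o(n^{3/2})$ if Berge pentagons are also forbidden.

For general $s$, the bound \eqref{eq:furedi} transfers to hypergraphs by a standard argument. We state the form that we need; see Gao and Chang~\cite{GC} for related bounds.

\begin{proposition}\label{prop:upper}
Let $t\ge s\ge2$ and $3\le r<s+t$ be fixed. Then
\[
 \ex_r(n,\{C_2,C_3,K_{s,t}\})\le\left(\frac{(t-s+1)^{1/s}}{r(r-1)}+o(1)\right)n^{2-1/s}.
\]
\end{proposition}

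We know of no earlier construction that matches this bound, even up to a constant factor, for any $s\ge3$. The case $s=3$ differs from \eqref{eq:LV} in a basic way. In a $K_{2,2}$-free graph, no edge can lie in two triangles. In an extremal $K_{3,3}$-free graph, a pair of vertices has about $n^{1/3}$ common neighbors on average, and the projective norm graphs contain $\Theta(n^2)$ triangles~\cite{AS}. Our main construction shows that adjacent pairs can nevertheless have just one common neighbor.

\begin{theorem}\label{thm:graph}
For every prime $q\equiv5\pmod6$, there is a $(q^2-q)$-regular $K_{3,3}$-free graph on $q^3-q$ vertices in which every edge lies in exactly one triangle.
\end{theorem}

The vertices are the unit vectors of $\F_q^4$, and the triangles are the triples of unit vectors with sum zero. The graph is thus a spherical relative of Brown's distance graph in $\F_q^3$. Graphs of this general kind have been studied for their spectra, for example in~\cite{BST}. The point here is that, for one choice of distance, the common neighborhood of each edge degenerates to a conic with a single rational point.

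Proposition~\ref{prop:upper} and Theorem~\ref{thm:graph} yield the analogue of \eqref{eq:LV} for $K_{3,3}$. Below, $K_4^-$ is the graph formed by two triangles with a common edge.

\begin{corollary}\label{cor:k33}
As $n\to\infty$,
\[
 \ex_3(n,\{C_2,C_3,K_{3,3}\})=\left(\frac16+o(1)\right)n^{5/3}
 \quad\text{and}\quad
 \ex(n,\{K_4^-,K_{3,3}\})=\left(\frac12+o(1)\right)n^{5/3}.
\]
\end{corollary}

A second construction shows that, for $s=3$, Proposition~\ref{prop:upper} has the right order of magnitude in every uniformity once $t>2r$.

\begin{theorem}\label{thm:allr}
Let $r\ge3$ and $t$ be fixed.
\begin{enumerate}
\item[(a)] If $t\ge2r+1$, then $\ex_r(n,\{C_2,C_3,K_{3,t}\})\ge\left(1/r!-o(1)\right)n^{5/3}$.
\item[(b)] If $t\ge16r+1$, then $\ex_r(n,\{C_2,C_3,K_{3,t}\})\ge\left(\frac12(2r)^{-5/3}-o(1)\right)n^{5/3}$.
\end{enumerate}
In particular, $\ex_r(n,\{C_2,C_3,K_{3,t}\})=\Theta(n^{5/3})$ whenever $t\ge2r+1$.
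\end{theorem}

For $t=16r+1$, part (b) also has the right dependence on $r$. Together with Proposition~\ref{prop:upper}, it gives
\[
 \frac17\left(\frac nr\right)^{5/3}\le\ex_r(n,\{C_2,C_3,K_{3,16r+1}\})\le4\left(\frac nr\right)^{5/3}
\]
for every $r\ge3$ and all sufficiently large $n$.

To prove Theorem~\ref{thm:allr}, we start from the lines of $\F_q^4$ whose directions lie on an elliptic quadric. They form the affine part of a classical generalized quadrangle, and so they span no triangle. We keep only the points on a few random hypersurfaces, in the spirit of the random algebraic method of Bukh~\cite{Bukh}. Three noncollinear points then have all their common neighbors on a conic, and B\'ezout's theorem bounds their number. Generalized quadrangles and caps are well-known sources of triangle-free structures; see Conlon~\cite{Conlon} and the recent paper~\cite{Wickets}, which concerns a different forbidden configuration.

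Our results leave two ranges open: we do not determine the order of magnitude for $s\ge4$, or for $s=3$ with $r\ge4$ and $t\le2r$. We obtain the leading constant only when $r=s=t=3$.

The constructions also apply to hypergraphs that need not be linear. Gerbner and Palmer~\cite{GP} proved that $\ex_r(n,K_{s,t})=O(n^{2-1/s})$ for $r\ge s+t$. When $s=3$, blowing up the vertices of a bipartite $K_{3,t}$-free graph matches this bound for $r\le2(t+2)$. We extend this to a range that is quadratic in $t$.

\begin{theorem}\label{thm:berge}
Let $t\ge3$ and $k=\max\{3,\lfloor(t-1)/2\rfloor\}$. If $t+3\le r\le k(t+2)$, then $\ex_r(n,K_{3,t})=\Theta(n^{5/3})$. In particular, $\ex_r(n,K_{3,3})=\Theta(n^{5/3})$ for $6\le r\le15$.
\end{theorem}

\subsection*{Notation}
The \emph{shadow} $\partial\cH$ of a hypergraph $\cH$ is the graph on $V(\cH)$ whose edges are the pairs contained in some hyperedge. The number of hyperedges is $e(\cH)$. The letter $q$ always denotes an odd prime, and $\eta$ is the quadratic character of $\F_q$. For $x,y\in\F_q^4$, we put $x\cdot y=\sum_ix_iy_i$. Lines and planes in $\F_q^4$ are affine. Implicit constants may depend on every parameter other than $n$ and $q$.

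\subsection*{Organization of the paper}
The upper bounds are collected in Section~\ref{sec:upper}. Theorem~\ref{thm:graph} and Corollary~\ref{cor:k33} are proved in Section~\ref{sec:sphere}, and Theorem~\ref{thm:allr} in Section~\ref{sec:null}. We deduce Theorem~\ref{thm:berge} in Section~\ref{sec:berge}.

\section{Upper bounds}\label{sec:upper}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\cH$ be an $n$-vertex linear $r$-graph with no Berge triangle and no Berge-$K_{s,t}$. The hyperedges covering the three sides of a triangle of $\partial\cH$ cannot all be distinct. Hence every triangle of $\partial\cH$ lies inside one hyperedge.

Suppose that $\partial\cH$ contains a copy of $K_{s,t}$ with sides $S$ and $T$. It is not the core of a Berge-$K_{s,t}$, so some hyperedge $e$ covers two of its edges. Then $e$ contains two vertices $x,x'$ of the same side, say $S$; the other case is symmetric. Every $y\in T$ forms a triangle with $x$ and $x'$, and $e$ is the only hyperedge containing $x$ and $x'$. Thus $T\subseteq e$. Repeating the argument with two vertices of $T$ gives $S\subseteq e$, which contradicts $r<s+t$.

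Therefore $\partial\cH$ is $K_{s,t}$-free. By linearity it has exactly $\binom r2e(\cH)$ edges, and the result follows from \eqref{eq:furedi}.
\end{proof}

For completeness, we include a short proof of the upper bound used in Theorem~\ref{thm:berge}.

\begin{lemma}[see~\cite{GP}]\label{lem:GP}
If $r\ge s+t$, then $\ex_r(n,K_{s,t})\le\ex(n,K_{s,t})$.
\end{lemma}

\begin{proof}
Let $\cH$ be an $r$-graph with no Berge-$K_{s,t}$. Go through its hyperedges in any order. Whenever possible, select from the current hyperedge a pair that has not been selected before. The selected pairs come from distinct hyperedges, so they form a $K_{s,t}$-free graph $G$. If no pair could be selected from some hyperedge, then $G$ would contain $K_r$, and hence $K_{s,t}$. Thus $e(\cH)=e(G)$.
\end{proof}

\section{A triple system from the unit sphere}\label{sec:sphere}

Let $q\equiv5\pmod6$ be prime. By quadratic reciprocity, $-3$ is a nonsquare in $\F_q$. Define a graph $G_q$ on
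\[
 V=\{x\in\F_q^4:x\cdot x=1\}
\]
by the rule
\[
 x\sim y\quad\Longleftrightarrow\quad x\cdot y=-\tfrac12.
\]
There are no loops, because $1\ne-\frac12$ in $\F_q$. Both structural properties in Theorem~\ref{thm:graph} come from the following observation.

\begin{lemma}\label{lem:anisotropic}
Let $xy$ be an edge of $G_q$. If $w\in\F_q^4$ satisfies $w\cdot x=w\cdot y=w\cdot w=0$, then $w=0$.
\end{lemma}

\begin{proof}
The Gram determinant of $x,y$ is $3/4\ne0$. Hence their span $P$ has dimension two, and $\F_q^4=P\oplus P^\perp$. Suppose that $w\ne0$, and extend it to a basis $w,w'$ of $P^\perp$. Let $A$ be the invertible matrix with rows $x,y,w,w'$. The matrix $AA^{\mathsf T}$ is block diagonal, so
\[
 0\ne(\det A)^2=\det(AA^{\mathsf T})=-\frac34\,(w\cdot w')^2.
\]
This makes $-3$ a square, a contradiction.
\end{proof}

\begin{lemma}\label{lem:local}
The graph $G_q$ has the following properties.
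\begin{enumerate}
\item[(i)] If $x\sim y$, then $-x-y$ is the unique common neighbor of $x$ and $y$.
\item[(ii)] No vertex has three collinear neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $z=-x-y$. Then $z\cdot z=1$ and $z\cdot x=z\cdot y=-\frac12$, so $z$ is a common neighbor. Write an arbitrary common neighbor as $z+w$. Then $w\cdot x=w\cdot y=0$, and consequently $w\cdot z=0$. It follows that
\[
 1=(z+w)\cdot(z+w)=1+w\cdot w.
\]
Lemma~\ref{lem:anisotropic} now gives $w=0$.

For (ii), suppose that $x$ has three neighbors on the line $\{y+\mu w:\mu\in\F_q\}$, where $y$ is one of these neighbors and $w\ne0$. All three have the same inner product with $x$, so $w\cdot x=0$. The polynomial
\[
 (y+\mu w)\cdot(y+\mu w)-1=2\mu(w\cdot y)+\mu^2(w\cdot w)
\]
has three roots $\mu$, so $w\cdot y=w\cdot w=0$. This contradicts Lemma~\ref{lem:anisotropic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
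By Lemma~\ref{lem:local}(i), each edge of $G_q$ lies in exactly one triangle.

Suppose that $G_q$ contains a copy of $K_{3,3}$ with sides $\{x_1,x_2,x_3\}$ and $\{y_1,y_2,y_3\}$. By Lemma~\ref{lem:local}(ii), the points $x_1,x_2,x_3$ are affinely independent. They lie on the hyperplane $\{u:u\cdot y_1=-\frac12\}$, which misses the origin, so they are linearly independent. Hence the solutions of
\[
 u\cdot x_1=u\cdot x_2=u\cdot x_3=-\tfrac12
\]
form a line in $\F_q^4$. This line contains the three neighbors $y_1,y_2,y_3$ of $x_1$, contrary to Lemma~\ref{lem:local}(ii). Thus $G_q$ is $K_{3,3}$-free.

To count vertices and edges, we use the classical formulas in~\cite[Theorems 6.26 and 6.27]{LN}. A nondegenerate quadratic form of determinant $\Delta$ over $\F_q$ takes a given value $b\ne0$ exactly $q^3-q\eta(\Delta)$ times if it has four variables, and exactly $q^2+q\eta(-b\Delta)$ times if it has three. The first formula gives $|V|=q^3-q$.

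The neighbors of $x\in V$ are the vectors $-\frac12x+w$ with $w\in x^\perp$ and $w\cdot w=\frac34$. Since $\F_q^4=\langle x\rangle\oplus x^\perp$ and $x\cdot x=1$, the determinant of the form on $x^\perp$ is a nonzero square. The degree of $x$ is therefore $q^2+q\eta(-3)=q^2-q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:k33}]
The upper bounds are Proposition~\ref{prop:upper} and \eqref{eq:furedi}, with $r=s=t=3$.

For the lower bounds, let $\cH_q$ be the $3$-graph whose hyperedges are the triangles of $G_q$. By Theorem~\ref{thm:graph}, the graph $G_q$ contains neither $K_4^-$ nor $K_{3,3}$, and $\cH_q$ is linear with $\partial\cH_q=G_q$. In particular, $\cH_q$ has no Berge-$K_{3,3}$. The core of a Berge triangle would itself be a hyperedge, and by linearity no other hyperedge could cover any of its sides. Hence $\cH_q$ has no Berge triangle either. Finally,
\[
 e(G_q)=3e(\cH_q)=\tfrac12(q^3-q)(q^2-q).
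\]

Given $n$, let $q$ be the largest prime with $q\equiv5\pmod6$ and $q\le n^{1/3}$. The prime number theorem for arithmetic progressions~\cite{Davenport} gives $q=(1-o(1))n^{1/3}$. Padding $G_q$ and $\cH_q$ with isolated vertices completes the proof.
\end{proof}

\section{Higher uniformities from null lines}\label{sec:null}

Let $q$ be a large prime, let $\nu\in\F_q$ be a nonsquare, and consider the nondegenerate quadratic form
\[
 Q(u)=u_1u_2+u_3^2-\nu u_4^2
\]
on $\F_q^4$. The zeros of $Q$ with $u_1=0$ are the multiples of $(0,1,0,0)$, and those with $u_2=0$ are the multiples of $(1,0,0,0)$. A two-dimensional subspace on which $Q$ vanished would contain both of these vectors, but $Q(1,1,0,0)=1$. Hence
\begin{equation}\label{eq:elliptic}
 Q\text{ does not vanish identically on any two-dimensional subspace.}
\end{equation}

Call a line \emph{null} if $Q$ vanishes on its direction. There are $q^2$ null directions with $u_1\ne0$ and one with $u_1=0$. Thus each point is on $q^2+1$ null lines, and there are $q^3(q^2+1)$ null lines in total. For $x\in\F_q^4$, let $C(x)=\{y:Q(y-x)=0\}$ be the union of the null lines through $x$.

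Fix affine coordinates on every plane, so that restrictions of polynomials to a plane become polynomials in two variables. A \emph{circle} is a pair $(\Pi,g)$, where $\Pi$ is a plane and $g$ is a polynomial on $\Pi$ of degree two, irreducible over $\F_q$, such that $g-Q|_\Pi$ has degree at most one. The \emph{points} of the circle are the zeros of $g$ in $\Pi$, of which there are at most $2q$. There are $O(q^6)$ planes, each carrying at most $q^3$ circles, so there are $O(q^9)$ circles.

\begin{lemma}\label{lem:cones}
Let $x_1,x_2,x_3\in\F_q^4$ be distinct.
\begin{enumerate}
\item[(i)] If $Q(x_i-x_j)=0$ for all $i,j$, then $x_1,x_2,x_3$ lie on one null line.
\item[(ii)] If $x_1,x_2,x_3$ do not lie on one null line, then $C(x_1)\cap C(x_2)\cap C(x_3)$ is empty or is the set of points of a circle.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $u=x_2-x_1$ and $v=x_3-x_1$. Since $Q(u)=Q(v)=Q(u-v)=0$, the form $Q$ vanishes on the span of $u$ and $v$. By \eqref{eq:elliptic}, this span has dimension one.

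For (ii), suppose first that the three points lie on a line $\{x_1+\mu v:\mu\in\F_q\}$ with $Q(v)\ne0$. For each $y$, the polynomial $Q(y-x_1-\mu v)$ has degree two in $\mu$ and so cannot have three roots. The intersection is therefore empty.

Now suppose that the three points are not collinear. The two equations
\[
 Q(y-x_2)=Q(y-x_1),\qquad Q(y-x_3)=Q(y-x_1)
\]
are affine in $y$. Their linear parts are independent because $Q$ is nondegenerate, so they define a plane $\Pi$. The intersection in question is the zero set of the restriction $g$ of $Q(y-x_1)$ to $\Pi$. By \eqref{eq:elliptic}, $g$ has degree two.

If $g$ were reducible over $\F_q$, then some line $L$ would lie in all three sets $C(x_i)$. As $Q(y-x_1)$ vanishes on $L$, this line would be null. Some $x_i$ lies outside $L$, and applying (i) to $x_i$ and two points of $L$ gives a contradiction. Hence $(\Pi,g)$ is a circle.
\end{proof}

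Fix integers $r\ge3$, $D\ge4$ and $M\ge1$ with $r\le2DM$. Choose $f_1,\ldots,f_M$ independently and uniformly from the polynomials of degree at most $D$ on $\F_q^4$, and let
\[
 Z=\{x\in\F_q^4:f_i(x)=0\text{ for some }i\}.
\]
Restriction to a line or plane is a surjective linear map onto the polynomials of degree at most $D$ on that line or plane. Each restriction of $f_i$ is therefore uniformly distributed. In particular, the events $x\in Z$ are pairwise independent, and each has probability $1-(1-1/q)^M\le M/q$. Moreover, the probability
\[
 \pi_q=\Pr(|L\cap Z|\ge r)
\]
is the same for all lines $L$.

\begin{lemma}\label{lem:section}
There is a linear $r$-graph with no Berge triangle, at most $Mq^3+q^2$ vertices and at least $\pi_qq^5-O(q^4)$ hyperedges, whose shadow is $K_{3,2DM+1}$-free.
\end{lemma}

\begin{proof}
Call a null line $L$ \emph{rich} if $|L\cap Z|\ge r$. Call a circle $(\Pi,g)$ \emph{bad} if $g$ divides $f_i|_\Pi$ for some $i$. Let $X$ be the number of rich lines and $Y$ the number of bad circles. Then $\mathbb EX=\pi_qq^3(q^2+1)$.

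Among the polynomials of degree at most $D$ on $\Pi$, the multiples of $g$ form a subspace of codimension
\[
 \binom{D+2}2-\binom D2=2D+1\ge9.
\]
Each circle is thus bad with probability at most $Mq^{-9}$, and so $\mathbb EY=O(1)$.

Let $I$ be the indicator of the event $|Z|\le Mq^3+q^2$. By pairwise independence, the mean and the variance of $|Z|$ are both at most $Mq^3$. Chebyshev's inequality gives $\Pr(I=0)\le M/q$. Since $X\le q^3(q^2+1)$ always, we obtain
\[
 \mathbb E\bigl[IX-2q(q^2+1)Y\bigr]\ge\pi_qq^5-O(q^4).
\]
We may assume that this expectation is positive, since otherwise the empty hypergraph suffices. Fix $f_1,\ldots,f_M$ for which the expression in brackets is at least its expectation. Then $I=1$.

Discard every rich line that passes through a point of a bad circle. This removes at most $2q(q^2+1)Y$ lines. For each remaining rich line $L$, choose a set $e_L\subseteq L\cap Z$ of size $r$. Let $\cH$ be the $r$-graph on $Z$ with hyperedges $e_L$. It has the required numbers of vertices and hyperedges, and it is linear because two lines share at most one point. By Lemma~\ref{lem:cones}(i), every triangle of $\partial\cH$ lies on a single null line $L$, so its sides can be covered only by $e_L$. Hence $\cH$ has no Berge triangle.

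It remains to show that any three distinct vertices $x_1,x_2,x_3$ have at most $2DM$ common neighbors in $\partial\cH$. Suppose first that they lie on a null line $L$. By Lemma~\ref{lem:cones}(i), every common neighbor also lies on $L$, and therefore belongs to $e_L$. There are at most $r\le2DM$ such vertices.

Otherwise, by Lemma~\ref{lem:cones}(ii), we may assume that all common neighbors are points of one circle $(\Pi,g)$. If this circle is bad, then none of its points belongs to a hyperedge. If it is not bad, then $g$ is coprime to each $f_i|_\Pi$. By B\'ezout's theorem, $g$ and $f_i|_\Pi$ have at most $2D$ common zeros, so the circle has at most $2DM$ points in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allr}]
Given $n$, let $q$ be the largest prime with $Mq^3+q^2\le n$. Then $q=(1-o(1))(n/M)^{1/3}$. For every $t\ge2DM+1$, Lemma~\ref{lem:section} gives
\begin{equation}\label{eq:general-lower}
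 \ex_r(n,\{C_2,C_3,K_{3,t}\})\ge(\pi_q-o(1))\left(\frac nM\right)^{5/3}.
\end{equation}

For $r=3$, part (a) follows from Corollary~\ref{cor:k33}. For $r\ge4$, take $D=r$ and $M=1$. Of the $q^{r+1}$ univariate polynomials of degree at most $r$, exactly $(q-1)\binom qr$ are nonzero and have $r$ distinct roots in $\F_q$. Hence $\pi_q\ge1/r!-o(1)$, and (a) follows from \eqref{eq:general-lower}.

For (b), take $D=4$ and $M=2r$. For any line $L$, the variable $|L\cap Z|$ has mean $2r-o(1)$ and variance at most $2r$. By Chebyshev's inequality,
\[
 1-\pi_q=\Pr(|L\cap Z|\le r-1)\le\frac{2r}{(r+1)^2}+o(1)\le\frac12
\]
for large $q$. Now (b) follows from \eqref{eq:general-lower}. The final assertion of the theorem combines (a) with Proposition~\ref{prop:upper}.
\end{proof}

\section{An application to nonlinear hypergraphs}\label{sec:berge}

We pass to larger uniformities by replacing each vertex with a set of twins. This device has been used for Berge problems in~\cite{BG,GMV,GP}, among other places.

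\begin{proof}[Proof of Theorem~\ref{thm:berge}]
The upper bound follows from Lemma~\ref{lem:GP} and \eqref{eq:furedi}.

For the lower bound, note that either $k=3$ or $t\ge2k+1$. By Corollary~\ref{cor:k33} or Theorem~\ref{thm:allr}(a), there is a linear $k$-graph on $\lfloor n/(t+2)\rfloor$ vertices with $\Omega(n^{5/3})$ hyperedges, no Berge triangle and no Berge-$K_{3,t}$. A random partition of its vertices shows that it has a $k$-partite subhypergraph $\cH$ containing at least a $k!/k^k$ proportion of its hyperedges.

Since $k\le r\le k(t+2)$, we can write $r=m_1+\cdots+m_k$ with $1\le m_i\le t+2$. Replace each vertex in the $i$th part of $\cH$ by $m_i$ copies, and replace each hyperedge by the set of all copies of its vertices. This gives an $r$-graph $\cH'$ with at most $n$ vertices and with $e(\cH')=e(\cH)$. Let $\rho:V(\cH')\to V(\cH)$ send each copy to its original.

Suppose that $\cH'$ contains a Berge-$K_{3,t}$ whose core has sides $S$ and $T$. As $\cH$ is linear, $\rho$ cannot map two different edges of the core onto the same pair of distinct vertices.

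We claim that $\rho$ is injective on $S$. If distinct $x,x'\in S$ have the same image $v$, then the preceding remark forces $\rho(y)=v$ for every $y\in T$. Applying the remark to two vertices of $T$ then shows that all of $S$ is mapped to $v$. Thus $v$ has at least $t+3$ copies, a contradiction. In the same way, $\rho$ is injective on $T$.

Next suppose that $\rho(x)=\rho(y)$ for some $x\in S$ and $y\in T$. Choose $x'\in S\setminus\{x\}$. Since $|T|\ge3$, there is a vertex $y'\in T\setminus\{y\}$ with $\rho(y')\ne\rho(x')$. The vertices $\rho(x),\rho(x'),\rho(y')$ are distinct, and the hyperedges assigned to $xy'$, $y'x'$ and $x'y$ project to a Berge triangle in $\cH$. This is impossible.

Hence $\rho$ is injective on $S\cup T$, and the Berge-$K_{3,t}$ projects to a Berge-$K_{3,t}$ in $\cH$. This contradiction shows that $\ex_r(n,K_{3,t})\ge e(\cH')=\Omega(n^{5/3})$.
\end{proof}

\end{document}
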